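# Half-BPS Probes in the Superstar Ensemble Beyond the Logarithmic Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Messamah argued that the logarithm of the two point function of a half-BPS probe of weight $h$, in a typical state of the superstar ensemble, behaves as $\alpha\,h\log N$, with an unexplained kink at $h\sim N$. We prove this law and determine the next term, of order $h$, for every homogeneous probe with $1\ll h\le N^{2-\epsilon}$. For generic probes the new term involves a single real analytic function of $h/N$, so the kink is a smooth crossover. For giant probes it obeys a variational formula, which becomes explicit for many giants. This formula has a second order transition at which AdS giants separate from the superstar.

## 1 Introduction

If a black hole geometry is a coarse-grained description of many microstates, one would like to know which probes see only the coarse-grained data. The half-BPS sector of $\mathcal N=4$ super Yang-Mills theory allows this question to be studied by direct calculation. Its states are labelled by Young diagrams, or by free fermion configurations [2, 3], and are dual to LLM geometries [4]. It was proposed in [5] that the singular superstar geometry [6] describes the typical states of an ensemble of such diagrams.

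Messamah [1] probed these states with a second diagram $\psi$, having $h\ll N^2$ boxes and longest row or column $\psi_0$. For homogeneous probes, the two point function $G(\psi)$ was found to obey

$$
\log G(\psi)\approx
\begin{cases}
h\log (hN^2/\psi_0^2), & h\ll N,\\
h\log (N^3/\psi_0^2), & h\gtrsim N,\ \psi_0\ll N,\\
h\log\psi_0, & \psi_0\gtrsim N .
\end{cases}\tag{1.1}
$$

The derivation rests on partly conjectural estimates of degeneracies and does not control terms of order $h$. It left open the origin of the kink at $h\sim N$, the form of the next term, and whether that term distinguishes typical states from one another.

Later work treated a bounded number of light operators in the superstar [7], and one point functions of light and giant operators in LLM backgrounds [8, 9]. Related mathematical results concern Littlewood–Richardson coefficients on the scale $e^{N^2}$ [10], skew tableaux [11], and spherical integrals of sublinear rank [12]. To our knowledge, none of these sharpens (1.1). Here we compute $\log G$ with error $o(h)$ and answer all three questions.

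Section 2 describes the backgrounds and probes. Section 3 defines the two point function and states the results. Section 4 develops the tools needed for the tensor product, and section 5 completes the proofs. Section 6 discusses the results and their limits. Estimates on Toeplitz minors are collected in the appendix.

## 2 Backgrounds and probes

The gauge group is $U(N)$, and all diagrams have at most $N$ rows.

### 2.1 The superstar ensemble

The ensemble is the uniform measure on diagrams $\mathcal O$ with $\Delta=ND/2$ boxes that fit in a rectangle of $N$ rows and $D$ columns. We fix $D/N$ and put

$$M=N+D,\qquad \rho=N/M,\qquad q=\rho(1-\rho).$$

Constants $C$, and implied constants, depend only on $\rho$. A diagram is encoded by its occupied fermion levels $S=\{\mathcal O_i+N-i\}\subset[0,M)$.

Suppose instead that each level is occupied independently with probability $\rho$. Conditioning this Bernoulli measure on $|S|=N$ and $|\mathcal O|=\Delta$ gives the ensemble. The condition has probability at least $[(M+1)(ND+1)]^{-1}$, because binomial and Gaussian binomial coefficients are unimodal. Hence events of superpolynomially small Bernoulli probability are negligible in the ensemble.

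We can therefore choose sets of *typical* backgrounds, of probability tending to one, with three properties.

- **(T1)** Every interval $I\subset[0,M)$ satisfies $\big||S\cap I|-\rho|I|\big|\le\sqrt{|I|}\log N$.
- **(T2)** For each fixed finite pattern of occupation numbers, its frequency in each fixed macroscopic interval tends to the Bernoulli value.
- **(T3)** The concentration estimate (A.3) holds.

The first two follow from the Hoeffding and McDiarmid inequalities and a diagonal argument. The third is proved in the appendix.

### 2.2 The probes

Let $\mathcal H_\psi$ be the product of hook lengths, and let $\dim\psi=h!/\mathcal H_\psi$. We consider two classes.

- **Generic probes** have $\psi_0\le N/\log^5N$ and are otherwise arbitrary.
- **Giant probes** have $h\le N^2$ and either $k$ columns (sphere giants) or $k$ rows (AdS giants), with $1\le k\le N/\log^5N$.

A probe is *homogeneous* if it fills at least a fixed fraction of its bounding rectangle. The linear and long probes of [1] are homogeneous giant probes.

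## 3 The two point function

### 3.1 Free fermions

The Schur polynomials $s_\nu$ are orthogonal, with $\|s_\nu\|^2=f_\nu=\prod_{(i,j)\in\nu}(N-i+j)$ [2]. The quantity studied in [1] is

$$G(\psi)=\frac{\|s_{\mathcal O}s_\psi\|^2}{f_{\mathcal O}}=\sum_\nu (c^\nu_{\mathcal O\psi})^2\,\frac{f_\nu}{f_{\mathcal O}},\tag{3.1}$$

where $c^\nu_{\mathcal O\psi}$ are the Littlewood–Richardson coefficients. Moving a fermion from level $l$ to $l+1$ adds a box of weight $l+1$.

The functions $\varphi_l=z^l/\sqrt{l!}$ are orthonormal for the measure $e^{-|z|^2}d^2z/\pi$. Let $\mathbb P$ be the distribution of the positions $z_1,\dots,z_N$ in the Slater determinant of the $\varphi_l$, $l\in S$. Then

$$G(\psi)=\mathbb E|s_\psi(z)|^2,\qquad \mathbb E\prod_i g(z_i)=\det\big(\langle\varphi_l,g\varphi_{l'}\rangle\big)_{l,l'\in S}.\tag{3.2}$$

By the Pauli principle, any fermion state using only levels below $M'$ has density at most

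$$\varrho_{M'}(z)=\frac1\pi e^{-|z|^2}\sum_{l<M'}\frac{|z|^{2l}}{l!}.\tag{3.3}$$

This function is at most $1/\pi$ and has Gaussian decay outside $|z|=\sqrt{M'}$.

We write $p_j$, $e_j$, $\mathsf h_j$ for the power sum, elementary and complete symmetric functions. Standard identities for them are in [13].

**Lemma 1.** *Adding a box to $\psi$ multiplies $G^{1/2}$ by at least $1/N$. For diagrams with at most $N^3$ boxes, adding or removing a box of $\psi$ or of $\mathcal O$ changes $\log G$ by $O(\log N)$.*

*Proof.* Let $\mu^+$ be $\mu$ with one box added, and let $X$ be Schur positive. By the Pieri rule, $s_{\mu^+}$ occurs in $p_1s_\mu$, and $e_Ns_\mu$ occurs in $e_{N-1}s_{\mu^+}$.

The second fact bounds the coefficient of $s_\nu$ in $Xs_\mu$ by the sum of the coefficients of the $s_{\nu^+}$ in $Xs_{\mu^+}$. A diagram has at most $N$ addable and $N$ removable boxes, and $f_{\nu^+}\ge f_\nu$. Cauchy–Schwarz therefore gives the first inequality in

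$$N^{-1}\|Xs_\mu\|\le\|Xs_{\mu^+}\|\le N\sqrt{N+\deg X+|\mu|}\;\|Xs_\mu\|.$$

The second inequality follows in the same way from the first fact. Now take $X=s_{\mathcal O}$ or $X=s_\psi$. ∎

### 3.2 The results

For a finite set $A\subset\mathbb Z$ and a function $g\ge0$ on the circle, define the Toeplitz minor $Y_A[g]=\det(\hat g(l-l'))_{l,l'\in A}$. Fischer's inequality makes $\log Y_A$ subadditive in $A$. So for a Bernoulli set $A$ of density $\sigma$, with expectation $\mathbf E$, the limit

$$\phi_\sigma[g]=\lim_{\ell\to\infty}\ell^{-1}\,\mathbf E\log Y_{A\cap[0,\ell)}[g]$$

exists. We need the two free energies

$$\Phi(s)=\int_0^1\phi_\rho\big[e^{2s\sqrt x\cos\theta}\big]dx,\qquad
\Xi_\sigma(v)=\int_0^1\phi_\sigma\Big[\prod_{j=1}^k|1+v_j\sqrt x\,e^{i\theta}|^2\Big]dx .$$

Let $W_\sigma$ be the wedge $\{|w|\le1,\ |\arg w|\le\pi\sigma\}$, and put

$$c_\rho=\frac1\pi\int_{W_\rho}\operatorname{Re}w\,d^2w=\frac{2\sin\pi\rho}{3\pi},\qquad U_\sigma(v)=\frac1\pi\int_{W_\sigma}\log|1+vw|^2\,d^2w .$$

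**Theorem 1.** *Let $\Gamma(x)=x^{-1}\min_{s>0}[\Phi(s)-2x\log s]$. Uniformly over typical backgrounds and generic probes with $h\to\infty$,*

$$\log G(\psi)=2\log\dim\psi+h\log M+h\,\Gamma(h/M)+o(h).\tag{3.4}$$

*The function $\Gamma$ is real analytic on $(0,\infty)$. It satisfies*

$$\Gamma(x)=\log\frac{eq}{2x}-\frac{x}{3q}+O(x^2)\quad(x\to0),\qquad \Gamma(x)=2\log\frac{ec_\rho}{x}+o(1)\quad(x\to\infty).$$

*In particular,*

$$G(\psi)=e^{o(h)}\,\frac{h!\,\Delta^h}{\mathcal H_\psi^2}\quad(1\ll h\ll N),\qquad
G(\psi)=e^{o(h)}\,\frac{(c_\rho^2M^3)^h}{\mathcal H_\psi^2}\quad(h\gg N).\tag{3.5}$$

For giant probes, define

$$\mathcal I_\sigma(\beta)=\inf_{v\in(0,\infty)^k}\Big[\Xi_\sigma(v)-2\sum_j\beta_j\log v_j\Big],\qquad Q(m)=(1+m)\log(1+m)-m .$$

The error term will be $\mathcal E=kN(k/N)^{1/4}\log N$.

**Theorem 2.** *The following hold uniformly over typical backgrounds and giant probes.*

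*(a) If $\psi$ has columns of lengths $Ma_1,\dots,Ma_k$, then*

$$\log G(\psi)=h\log M+M\,\mathcal I_\rho(a)+O(\mathcal E).$$

*(b) If $\psi$ has rows of lengths $Ma_1,\dots,Ma_k$, then*

$$\log G(\psi)=h\log M+M\sup_{0\le m_j\le a_j}\Big[\sum_jQ(m_j)+\mathcal I_{1-\rho}(a-m)\Big]+O(\mathcal E).$$

*(c) For $\sigma=\rho$ or $1-\rho$ and all $v$, we have $|\Xi_\sigma(v)-\sum_jU_\sigma(v_j)|\le C\log2k$.*

Consider a homogeneous probe with $1\ll h\le N^{2-\epsilon}$. If it is not generic, the short side $k$ of its bounding rectangle is $O(h\log^5N/N)$. Then $\mathcal E/h=O((k/N)^{1/4}\log^6N)\to0$. Thus the two theorems determine $\log G$ up to $o(h)$ for all such probes.

Homogeneous probes have $\log\mathcal H_\psi=h\log\psi_0+O(h)$. Discarding terms of order $h$ therefore gives back (1.1).

## 4 Dealing with the tensor product

### 4.1 Generic probes: reduction to $p_1$

Regard $s_\psi$ as a polynomial in independent variables $p_j$, and set

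$$F(\tau)=\mathcal H_\psi\, s_\psi|_{p_1=\tau}.$$

This is a monic polynomial of degree $h$, a Wronskian Appell polynomial in the terminology of [14]. Since $\partial/\partial p_1$ removes a box,

$$s_\psi|_{p_1\to p_1+y}=\sum_{\mu\subset\psi}\frac{y^{h-|\mu|}\dim(\psi/\mu)}{(h-|\mu|)!}\,s_\mu .\tag{4.1}$$

**Lemma 2.** *Suppose that $\mathcal A\ge2\psi_0$ and $|p_j|\le\mathcal AR^j$ for $2\le j\le2\psi_0$. Then, for all complex $\tau$,*

$$|F(\tau)|\le(|\tau|+\delta)^h,\qquad \delta=14R\sqrt{\mathcal A\psi_0}.$$

*Proof.* Rescale so that $R=1$, and let a superscript $0$ denote evaluation at $p_1=0$. By (4.1),

$$F(\tau)=\sum_m\binom hm\tau^{h-m}\sum_{|\mu|=m}\frac{\dim\mu\,\dim(\psi/\mu)}{\dim\psi}\;\mathcal H_\mu s^0_\mu .$$

The fractions in the inner sum add up to one. It is therefore enough to prove $|\mathcal H_\mu s_\mu^0|\le\delta^m$.

Consider first a hook with $n\le2\psi_0$ boxes. Its Schur function is an alternating sum of distinct terms $\mathsf h_{n-j}e_j$. The generating functions of $\mathsf h_j$ and $e_j$ then give, for $0<r\le1/2$,

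$$|s^0_{\rm hook}|\le r^{-n}\exp\Big(2\mathcal A\sum_{j\ge2}r^j/j\Big)\le r^{-n}e^{2\mathcal Ar^2}.$$

Taking $r^2=n/4\mathcal A$ yields $|s^0_{\rm hook}|\le(4e\mathcal A/n)^{n/2}$.

Now let $x_i,y_i$, for $1\le i\le d$, be the Frobenius coordinates of $\mu$ increased by $1/2$. Giambelli's formula expresses $s_\mu$ as a $d\times d$ determinant of hooks of sizes $n_{ij}=x_i+y_j$. Since $x^xy^y\le(x+y)^{x+y}\le2^{x+y}x^xy^y$, every permutation $\varsigma$ satisfies

$$\prod_i n_{i\varsigma(i)}^{n_{i\varsigma(i)}}\ge2^{-m}\prod_in_{ii}^{n_{ii}}.$$

Each box of the $i$-th diagonal hook has hook length at most $n_{ii}$, so $\mathcal H_\mu\le\prod_in_{ii}^{n_{ii}}$. Using $d!\le2^m$ and $n_{ii}\le2\psi_0$, we obtain

$$|\mathcal H_\mu s^0_\mu|\le2^m(8e\mathcal A)^{m/2}(2\psi_0)^{m/2}\le\delta^m. \qquad ∎$$

A pointwise lower bound is harder, because $s_\psi$ has complex zeros. We avoid them by shifting $p_1$ slightly. Let $\Sigma(z)$ be the right side of (4.1) with $y=N^{-2}$ and with each $s_\mu$ replaced by $|s_\mu(z)|$.

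**Lemma 3.** *We have $\mathbb E\Sigma^2\le e^2G(\psi)$. If $z$ satisfies the hypotheses of Lemma 2 and $0<|p_1|\le N^2/2$, then*

$$\mathcal H_\psi\Sigma(z)\ge|p_1|^h\exp\Big(-hN^{-4}-16h\frac{\delta}{|p_1|}\log N\Big).$$

*Proof.* There are at most $N^r$ ways to remove $r$ boxes in succession. By Lemma 1, this multiplies $G^{1/2}$ by at most $N^r$. The first claim follows from the triangle inequality in $L^2(\mathbb P)$.

For the second, put $\varepsilon=\delta/|p_1|$ and $g(w)=(w/p_1)^hF(p_1/w)$. This polynomial obeys $g(0)=1$ and $|g(w)|\le e^{h\varepsilon|w|}$.

Apply Hadamard's three circles theorem with centre $1$ and radii $\eta=N^{-4}$, $1$ and $e$. The middle circle passes through $0$, so

$$\max_{|w-1|=\eta}\log|g(w)|\ge-(1+e)\,h\varepsilon\log(1/\eta).$$

At a maximizing point $w$, the number $\tau=p_1/w$ is within $N^{-2}$ of $p_1$. Hence (4.1) gives $\mathcal H_\psi\Sigma\ge|F(\tau)|=|p_1/w|^h|g(w)|$. ∎

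### 4.2 The moments of $p_1$

By rotation invariance,

$$Z(t):=\mathbb E\,e^{2t\operatorname{Re}p_1}=\sum_{n\ge0}\frac{t^{2n}}{n!^2}\,\mathbb E|p_1|^{2n}.\tag{4.2}$$

Put $\Phi_N(s)=M^{-1}\log Z(s/\sqrt M)$.

Let $\mathbb P_t$ be $\mathbb P$ reweighted by $e^{2t\operatorname{Re}p_1}/Z(t)$. It is the position distribution of the Slater determinant of the functions $e^{tz}\varphi_l$. Completing the square shows that its density is at most $\varrho_M(z-t)$. With $t=s/\sqrt M$, we write

$$\bar p(t)=\mathbb E_t\operatorname{Re}p_1=\tfrac12M^{3/2}\Phi_N'(s).$$

**Lemma 4.** *The function $\Phi$ is even, convex and real analytic, with*

$$\Phi(s)=q\big(s^2/2-s^4/12+O(s^6)\big),\qquad\Phi'(\infty)=2c_\rho .$$

*For typical backgrounds and any $s_N=o(M)$, we have $\Phi_N'/\Phi'\to1$ uniformly on $(0,s_N]$.*

*Proof. Analyticity.* By (3.2), $Z(s/\sqrt M)$ is the determinant of multiplication by $e^{2s\operatorname{Re}z/\sqrt M}$, restricted to the levels $S$. Let $s$ range over a compact subset of the strip $|\operatorname{Im}s|<1/4$.

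For $|z|\le2\sqrt M$, this multiplier has argument in $[-1,1]$ and modulus bounded above and below. By (3.3), the remaining region contributes an exponentially small matrix. The numerical range therefore stays in a fixed compact subset of the right half-plane. Thus $\Phi_N$ is analytic and uniformly bounded there.

The same argument applies to the Toeplitz minors with symbol $e^{2s\cos\theta}$. By Vitali's theorem, $\phi(s)=\phi_\rho[e^{2s\cos\theta}]$ is analytic on the strip.

*Convergence.* The matrix above is the restriction of $e^{s^2/2M}e^{s(a+a^\dagger)/\sqrt M}$, where $a^\dagger$ is multiplication by $z$. Each Taylor coefficient of its $\operatorname{Tr}\log$ is a sum over closed nearest-neighbour walks of bounded length, weighted by occupation numbers. A step near level $l$ carries a factor $\sqrt{l/M}+o(1)$. The Toeplitz minor has the same expansion with steps of weight one.

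By (T2), the Taylor coefficients of $\Phi_N$ converge to those of $\int_0^1\phi(s\sqrt x)\,dx=\Phi(s)$. Vitali's theorem gives locally uniform convergence on the strip. Evenness and convexity pass to the limit.

To compute the first coefficients, let $J_n$ be the restriction to $A$ of the $n$-th power of the adjacency matrix of $\mathbb Z$. Let $\operatorname{tr}$ be the expected trace per site. The coefficient of $s^2$ in $\phi$ is $\frac12\operatorname{tr}(J_2-J_1^2)=q$. The coefficient of $s^4$ is

$$\operatorname{tr}\big(\tfrac1{24}J_4-\tfrac16J_1J_3-\tfrac18J_2^2+\tfrac12J_1^2J_2-\tfrac14J_1^4\big)=-q/4 .$$

Here the five traces are $6\rho$, $6\rho^2$, $4\rho+2\rho^2$, $4\rho^2+2\rho^3$ and $2\rho^2+4\rho^3$.

*Lower bound on the slope.* We have $Y_A[e^{2s\cos\theta}]=\langle A|e^{s\mathsf J}|A\rangle$, where $\mathsf J$ is the fermion hopping operator. Its matrix elements in the occupation basis are nonnegative. Cutting the chain into pieces of length $\ell$ can therefore only decrease this quantity.

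On a piece with $n$ fermions, the Perron–Frobenius theorem gives the growth rate $\sum_{j\le n}2\cos\frac{\pi j}{\ell+1}$ as $s\to\infty$. Average over $A$ and let $\ell\to\infty$. This gives $\liminf\phi(s)/s\ge\frac2\pi\sin\pi\rho$, and hence $\Phi'(\infty)\ge2c_\rho$.

*Upper bound on the slope.* Let $t=o(\sqrt M)$. The density bound gives $\bar p=O(M^{3/2})$. By (4.2), the tilted state contains on average $t\bar p=o(M^2)$ added boxes.

The mean of $|z|$ in level $l$ lies between $\sqrt l$ and $\sqrt{l+1}$. Adding $r$ boxes raises the sum of $\sqrt l$ over occupied levels by at most $\sqrt{Nr}$. Therefore

$$\mathbb E_t\sum_i|z_i|=\big(\tfrac23\rho+o(1)\big)M^{3/2}.$$

Now use

$$\operatorname{Re}z\le|z|\cos\pi\rho+(\operatorname{Re}z-|z|\cos\pi\rho)_+ ,$$

and integrate the last term against $\varrho_M(z-t)$. Since $\pi^{-1}\int_{W_\rho}|w|\,d^2w=2\rho/3$, we find $\bar p\le(c_\rho+o(1))M^{3/2}$.

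Thus $\Phi'(\infty)=2c_\rho$. Moreover, for fixed $s_0$ and $s_0\le s\le s_N$, convexity gives

$$\Phi'(s_0)-o(1)\le\Phi_N'(s)\le2c_\rho+o(1).$$

On $[0,s_0]$, the functions $\Phi_N'(s)/s$ converge uniformly to the positive function $\Phi'(s)/s$. Letting $s_0\to\infty$ proves the last claim. ∎

### 4.3 Giant probes: cutting the background into blocks

A probe with $k$ columns moves each fermion up by at most $k$ levels. A probe with $k$ rows moves each hole down by at most $k$ levels. Call these fermions or holes the *movers*. Their density is $\sigma=\rho$ or $\sigma=1-\rho$ respectively.

Put $L=\lceil\sqrt{kM}\rceil$. Divide $[0,M)$ into intervals $B$ of length between $L$ and $2L$, with right endpoints $Mx_B$. We modify the background as follows.

- In the column case, empty the last $k$ levels of each block.
- In the row case, fill the first $k$ levels of each block, and also the last $k$ levels below $M$.

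By (T1), this can be done by rearranging fermions within $C(k+\log^2N)$ levels of the ends of each block. By Lemma 1, it changes $\log G$ by

$$O\big((M/L)(k+\log^2N)^2\log N\big)=O(\mathcal E).$$

No mover can now leave its block, so the added boxes form disconnected skew diagrams $\zeta_B$. In the row case there is one further piece. It is an ordinary diagram $\mu$ with at most $k$ rows, attached to the right of column $D$. Its weight is $w(\mu)=\prod_{(i,j)\in\mu}(M+j-i)$, so

$$\log w(\mu)=|\mu|\log M+M\sum_jQ(\mu_j/M)+O(k^2\log N).\tag{4.3}$$

In the column case we set $\mu=\emptyset$ and transpose all diagrams. In both cases $\psi$ then has $k$ rows, and each mover accounts for one column of $\zeta_B$.

Replace the weight of every box of $\zeta_B$ by $Mx_B$. Since $|\zeta_B|\le2kL$, a telescoping sum bounds the total change in the logarithm by $2kL\log M$. With $\langle\cdot,\cdot\rangle$ the Hall inner product, (3.1) becomes

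$$G(\psi)=e^{O(\mathcal E)}\sum_{\mu,\{\zeta_B\}}w(\mu)\,M^{h-|\mu|}\prod_Bx_B^{|\zeta_B|}\;\Big\langle s_\mu\prod_Bs_{\zeta_B},\,s_\psi\Big\rangle^2 .\tag{4.4}$$

Let $A_B$ be the set of movers in $B$. Abbreviate $Y_A(v)=Y_A\big[\prod_j|1+v_je^{i\theta}|^2\big]$. The dual Jacobi–Trudi and Cauchy–Binet formulas give

$$\sum_{\zeta_B}x_B^{|\zeta_B|}s_{\zeta_B}(v_1,\dots,v_k)^2=Y_{A_B}(v\sqrt{x_B}).\tag{4.5}$$

The following estimate is proved in the appendix.

**Lemma 5.** *For typical backgrounds, uniformly in $v\in(0,\infty)^k$,*

$$K(v):=\sum_B\log Y_{A_B}(v\sqrt{x_B})=M\,\Xi_\sigma(v)+O(\mathcal E).$$

## 5 The full two point function

### 5.1 Generic probes: proof of Theorem 1

Put $\Lambda=\sqrt{N\min(h,N)}$ and $R=3\sqrt M$. Choose $t=s/\sqrt M$ so that $t\,\bar p(t)=h$. By Lemma 4 and $h=o(N^2)$,

$$s\asymp\max\big(\sqrt{h/M},\,h/M\big)=o(M),\qquad \bar p\asymp R\Lambda .$$

This $s$ minimizes $M\Phi_N(s)-2h\log s$. By Lemma 4, $\Phi_N/\Phi\to1$ uniformly on the relevant range. By convexity, $M\Phi_N(s)\le Ms\Phi_N'(s)=2h$, and likewise for $\Phi$ at its own minimizer. Hence

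$$\log\big[t^{-2h}Z(t)\big]=h\log M+h\,\Gamma(h/M)+o(h).$$

To obtain (3.4), it remains to prove

$$\mathcal H_\psi^2\,G(\psi)=e^{o(h)}\,\Pi^{2h},\qquad\text{where}\quad \Pi^{2h}:=h!^2\,t^{-2h}Z(t).\tag{5.1}$$

*The higher power sums.* Let $\Omega$ be the event that all $|z_i|\le R$. Define

$$\hat p_j=\sum_i(z_i/R)^j\,1_{|z_i|\le R},\qquad \mathcal A=\max\Big(\Lambda,\ \max_{2\le j\le2\psi_0}|\hat p_j|\Big).$$

On $\Omega$, Lemma 2 applies with this $\mathcal A$.

By Hadamard's inequality, the determinant in (3.2) is at most the product of its diagonal entries when $g>0$. In each level, the summand of $\hat p_j$ has mean zero and modulus at most one. Hoeffding's lemma then gives

$$\mathbb P(|\hat p_j|>y)\le4e^{-y^2/4N}.$$

We also have $|\hat p_j|\le N$ and $\psi_0\le h$. It follows that

$$\|\mathcal A\|_{L^h(\mathbb P)}\le C\Lambda,\qquad\mathbb P(\mathcal A>4\Lambda)\le8he^{-4h}.\tag{5.2}$$

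Finally, $\Lambda\ge\sqrt{N\psi_0}$ implies

$$\sqrt{\psi_0/\Lambda}\le(\psi_0/N)^{1/4}\le(\log N)^{-5/4}.\tag{5.3}$$

*Upper bound.* After the probe acts, only levels below $M+\psi_0\le2M$ are occupied. By (3.3),

$$G\le2\,\mathbb E\big[|s_\psi|^21_\Omega\big].$$

Equation (4.2) gives $\|p_1\|_{2h}\le\Pi$. Also $\Pi\ge h/(et)=\bar p/e$. Lemma 2, Minkowski's inequality and (5.2) therefore yield

$$(\mathcal H_\psi^2G/2)^{1/2h}\le\Pi+CR\sqrt{\psi_0\Lambda}\le\Pi\Big(1+C\sqrt{\psi_0/\Lambda}\Big).$$

By (5.3), this is the upper bound in (5.1).

*Lower bound.* Put $\eta=\min(h,N)^{-1/4}$. Let $\Omega'$ be the intersection of $\Omega$ with the events

$$|\operatorname{Re}p_1-\bar p|\le\eta\bar p,\qquad \mathcal A\le4\Lambda .$$

We claim that $\mathbb P_t(\Omega')\to1$.

The density bound gives $\mathbb P_t(\Omega)\to1$. In a Slater determinant, the variance of a one-body sum is at most the integral of the squared summand against the density. Thus $\operatorname{Var}_t(\operatorname{Re}p_1)\le CM^2=o(\eta^2\bar p^2)$, which handles the first event. On that event $d\mathbb P_t/d\mathbb P\le e^{3h}$, so (5.2) handles the second.

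Undoing the tilt and using Stirling's formula,

$$\mathbb E\big[|p_1|^{2h}1_{\Omega'}\big]\ge\tfrac12Z(t)\,e^{-2h(1+\eta)}\big((1-\eta)h/t\big)^{2h}=e^{o(h)}\,\Pi^{2h}.$$

On $\Omega'$ we have $\delta/|p_1|\le C\sqrt{\psi_0/\Lambda}=o(1/\log N)$. Lemma 3 now gives the lower bound in (5.1).

*Properties of $\Gamma$.* The minimizer in the definition of $\Gamma$ solves $x=s\Phi'(s)/2$. The right side is analytic. Its derivative $(\Phi'+s\Phi'')/2$ is positive for $s>0$, and it maps $(0,\infty)$ onto itself. Hence $\Gamma$ is real analytic.

The two expansions follow from Lemma 4. Together with $qM^2/2=\Delta$, they give (3.5). ∎

### 5.2 Giant probes: proof of Theorem 2(a) and (b)

We use multi-index notation, regarding $\psi$ and $\mu$ as vectors of row lengths. In the column case, take $\mu=\emptyset$ and $m=0$ throughout.

*Upper bound.* Put $X=\prod_Bs_{\zeta_B}$. The difference $\prod_j\mathsf h_{\psi_j-\mu_j}-s_{\psi/\mu}$ is Schur positive. So, for every positive $v$,

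$$\langle s_\mu X,s_\psi\rangle\le\Big\langle X,\prod_j\mathsf h_{\psi_j-\mu_j}\Big\rangle\le v^{-(\psi-\mu)}X(v).$$

Insert this in (4.4), sum using (4.5), and optimize $v$ separately for each $\mu$. There are at most $(h+1)^k$ choices of $\mu$. Equation (4.3) and Lemma 5 give the upper bound.

*Lower bound.* For $n\in\mathbb Z_{\ge0}^k$, let $[n]$ be the diagram obtained by sorting its entries. We use the Parthasarathy–Ranga Rao–Varadarajan theorem, proved by Kumar and Mathieu [15]. For $GL_k$, it states that $s_{[n+n']}$ occurs in $s_{[n]}s_{[n']}$.

For $0\le n_j\le|A_B|$, define

$$\gamma_B(n)=x_B^{|n|}\sum_{\zeta_B}\langle s_{\zeta_B},s_{[n]}\rangle^2 .$$

The sum is at least one, because it is the sum of the squared Schur coefficients of a nonzero product of Schur polynomials in $|A_B|$ variables. It is at most $Y_{A_B}(1,\dots,1)\le4^{k|A_B|}$. Hence $|\log\gamma_B|\le CkL\log N$.

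Expand $s_{\zeta_B}(v)$ in the Schur polynomials $s_\kappa(v)$. There are at most $N^{Ck}$ relevant diagrams $\kappa$, and each satisfies $s_\kappa(v)\le N^{Ck^2}\max_{[n]=\kappa}v^n$. Thus (4.5) implies

$$Y_{A_B}(v\sqrt{x_B})\le N^{Ck^2}\max_n\gamma_B(n)\,v^{2n}.\tag{5.4}$$

Fix $m$ and put $b=M(a-m)$. We may assume $b\in[0,\sigma M]^k$, since otherwise $\mathcal I_\sigma(b/M)=-\infty$. Note that $\sum_B|A_B|=\sigma M$.

By linear programming duality, there are probability distributions for vectors $n_B$, with expectation $\mathsf E$, such that $\sum_B\mathsf E\,n_B=b$ and

$$\sum_B\mathsf E\log\gamma_B(n_B)=\inf_v\Big[\sum_B\max_n\log\big(\gamma_B(n)v^{2n}\big)-2b\cdot\log v\Big].$$

By (5.4) and Lemma 5, the right side is at least $M\mathcal I_\sigma(b/M)-C\mathcal E$.

Sample the $n_B$ independently. Each coordinate of $\sum_Bn_B$ has variance $O(ML)$, and $\sum_B\log\gamma_B(n_B)$ has variance $O(k^2ML\log^2N)$. Since $k\sqrt{ML}\log N\asymp\mathcal E$, some realization satisfies

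$$\Big|\sum_Bn_B-b\Big|_1\le Ck\sqrt{ML},\qquad\sum_B\log\gamma_B(n_B)\ge M\mathcal I_\sigma(b/M)-C\mathcal E .$$

Put $\mu=[\lfloor Mm\rfloor]$ and $\hat\psi=\big[\lfloor Mm\rfloor+\sum_Bn_B\big]$. Repeated use of [15] shows that $s_{\hat\psi}$ occurs in $s_\mu\prod_Bs_{[n_B]}$. Therefore (4.4) gives

$$G(\hat\psi)\ge e^{-C\mathcal E}\,w(\mu)\,M^{\sum_B|n_B|}\prod_B\gamma_B(n_B).$$

Sorting does not increase $\ell^1$ distances, so $\hat\psi$ and $\psi$ differ by $O(k\sqrt{ML})$ boxes. Lemma 1 transfers the bound to $\psi$ at cost $O(\mathcal E)$. Using (4.3) and taking the supremum over $m$ completes the proof. ∎

Part (c) is proved in the appendix.

### 5.3 Explicit formulas and a transition

For a single giant, the Toeplitz minor factorizes over runs of consecutive movers. This gives

$$\phi_\sigma\big[|1+ve^{i\theta}|^2\big]=(1-\sigma)^2\sum_{n\ge1}\sigma^n\log(1+v^2+\dots+v^{2n}).$$

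For many giants, part (c) decouples the variables. Define

$$I_\sigma(\beta)=\inf_{v>0}\big[U_\sigma(v)-2\beta\log v\big],\qquad\mathcal R(a)=\sup_{0\le m\le a}\big[Q(m)+I_{1-\rho}(a-m)\big].$$

Then

$$\log G=h\log M+M\sum_j\begin{cases}I_\rho(a_j)&\text{(columns)}\\ \mathcal R(a_j)&\text{(rows)}\end{cases}\;+\;O(\mathcal E+N\log2k).\tag{5.5}$$

If $h\asymp kN$ and $k\to\infty$, the error is $o(h)$.

The minimizer in $I_\sigma$ solves $\beta=\beta_\sigma(v)$, where

$$\beta_\sigma(v)=\tfrac12vU_\sigma'(v)=\frac1\pi\int_0^1\arg\big(1+v\sqrt x\,e^{i\pi\sigma}\big)\,dx .$$

This function increases smoothly from $0$ to $\sigma$, with positive derivative. Thus $I_\sigma'=-2\log v$, and the exponent for sphere giants is smooth on $(0,\rho)$.

For rows, write $\beta=\beta_{1-\rho}$ and $\xi(v)=\beta(v)+v^{-2}-1$. For $v\le1$, differentiation under the integral gives

$$v\beta'(v)\le\tfrac2\pi\arg(1+ve^{i\pi\sigma})\le1 .$$

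Hence $\xi$ decreases on $(0,1]$ from $\infty$ to

$$a_c=\frac1\pi\int_0^1\arg\big(1-\sqrt x\,e^{-i\pi\rho}\big)\,dx .$$

Parametrize $m$ by $a-m=\beta(v)$. The $m$-derivative of the bracket defining $\mathcal R$ is $\log[(1+m)v^2]$, which has the sign of $a-\xi(v)$. It is positive for $v>1$. There are therefore two phases.

- For $a\le a_c$, the maximum is at $m=0$, and $a=\beta(v)$.
- For $a>a_c$, the maximum is at $m=v^{-2}-1>0$, where $a=\xi(v)$ and $v<1$.

In both phases $\mathcal R'=-2\log v$. At the threshold $\mathcal R'$ is continuous, while

$$\mathcal R''(a_c^-)=-\frac{2}{\beta'(1)}<0,\qquad\mathcal R''(a_c^+)=\frac{2}{2-\beta'(1)}>0 .$$

The transition is thus of second order. Above it, the optimal configuration has one fermion per giant at level $M(1+m)$, outside the superstar droplet. For $N=D$, the critical row length is

$$Ma_c=(1-2/\pi)N .$$

The mechanism resembles the outlier transition of low rank spherical integrals [12].

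## 6 Discussion and conclusions

The kink of [1] at $h\sim N$ is the limit, on a logarithmic scale, of the analytic function $\Gamma$. By (5.1), a generic probe measures only the dipole moment $p_1$ of the fermion droplet. For $h\ll N$ it samples the Gaussian fluctuations of this moment.

For $h\gg N$ the dipole moment saturates. The probe is too light to change the radial profile, and the Pauli principle bounds the density. The limiting value $c_\rho M^{3/2}$ is the dipole moment of a fully filled wedge with the radial profile of the superstar.

Both theorems hold uniformly over typical states, so the term of order $h$ does not distinguish them from one another. It does distinguish them from their limit shape. Take $N=D$ and the staircase $\mathcal O_i=N-i$, for which $S$ is alternating. The proof of Theorem 1 applies with alternating local statistics in (T2), and Szegő's theorem gives

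$$\phi(s)=\frac1{4\pi}\int_{-\pi}^{\pi}\log\cosh(2s\cos\theta)\,d\theta .$$

This begins as $s^2/2$, against $s^2/4$ for typical states, and has the same slope at infinity. For generic probes with $1\ll h\ll N$, the staircase therefore overestimates $G$ by $2^{h+o(h)}$. For $h\gg N$ the two agree up to $e^{o(h)}$.

Several questions remain. We have no closed form for $\Gamma$ at intermediate arguments. Probes with both macroscopic rows and macroscopic columns are not covered. We have also not performed the dual supergravity calculation, for which the constant $c_\rho$ and the threshold $a_c$ are concrete targets.

## Appendix A. Toeplitz minors of random sets

### A.1 Almost additivity

Normalize by setting

$$\hat Y_A(v)=Y_A(v)\Big/\prod_j\max(1,v_j)^{2|A|}.$$

Let $\hat\phi(v)$ be the corresponding limit $\phi_\sigma$. Since $1\le\hat Y_A\le4^{k|A|}$, we have $0\le\hat\phi\le Ck$.

Let $T$ be the shift on $\mathbb Z$. If $f$ is supported on $\ell$ consecutive sites, a finite Neumann series gives $\|(1+vT)f\|\ge\max(1,v)\|f\|/\ell$. For $A$ inside such an interval, the matrix defining $\hat Y_A$ therefore has spectrum in $[(\ell+k)^{-2k},4^k]$. Taking Schur complements, we find that

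$$\text{inserting or deleting one site changes }\log\hat Y_A\text{ by }O(k\log(\ell+k)).\tag{A.1}$$

The matrix has bandwidth $k$, so deleting $k$ consecutive sites makes it block diagonal. Thus $\log\hat Y$ is additive over adjacent intervals up to $O(k^2\log(\ell+k))$. Repeatedly doubling $\ell$ and summing the errors gives

$$\mathbf E\log\hat Y_{A\cap[0,\ell)}(v)=\ell\,\hat\phi(v)+O\big(k^2\log(\ell+k)\big),\tag{A.2}$$

uniformly in $v$.

### A.2 Proof of Lemma 5

Let $\hat K(v)=\sum_B\log\hat Y_{A\cap B}(v\sqrt{x_B})$, where $A$ is the unmodified set of movers. By (A.1), the modification of section 4.3 changes this by $O(\mathcal E)$. Property (T3) is the statement that, for both types of mover and all admissible $k$,

$$\sup_v\big|\hat K(v)-\mathbf E\hat K(v)\big|\le C\mathcal E .\tag{A.3}$$

For fixed $v$, (A.1) and McDiarmid's inequality bound the probability of a deviation greater than $\mathcal E$ by $2e^{-L/C}$.

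By (4.5), $Y_A$ has nonnegative coefficients and degree at most $2|A|$ in each $v_j$. So $\log\hat Y_A$ is $2|A|$-Lipschitz in each $\log v_j$. Outside $N^{-2}\le v_j\le N^2$, the corresponding factor of the normalized symbol is $1+O(1/N)$. A net of $N^{Ck}$ points therefore controls all $v$ up to an error $O(k)$.

Since $L\ge\max(\sqrt M,\,k\log^{5/2}N)$, a union bound shows that (A.3) fails with superpolynomially small probability.

By (A.2) and the Lipschitz bound,

$$\mathbf E\hat K(v)=M\int_0^1\hat\phi(v\sqrt x)\,dx+O(\mathcal E).$$

It remains to restore the normalization, which contributes $2\sum_{j,B}|A_B|\log^+(v_j\sqrt{x_B})$. We have $\sum_B|A_B|=\sigma M$ exactly, and the partial sums obey (T1). Each logarithm is monotone in $x_B$, with total variation at most $\log M$. Summation by parts replaces the contribution by

$$2\sigma M\sum_j\int_0^1\log^+(v_j\sqrt x)\,dx ,$$

with error $O(k\sqrt M\log^2N+kL\log N)=O(\mathcal E)$. Adding the two integrals gives $M\Xi_\sigma(v)$. ∎

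### A.3 Proof of Theorem 2(c)

Take $\ell=(2k+1)^2$ and let $g(\theta)=\prod_j|1+v_je^{i\theta}|^2/\max(1,v_j)^2$. Consider the circulant matrix on $\mathbb Z_\ell$ with eigenvalues $g(2\pi r/\ell)$, and let $\hat Y^{\rm cyc}_A$ be its principal minors. They equal $\hat Y_A$ when $A\subset[0,\ell-k)$.

The function $g$ is even and decreases with $|\theta|$, so its $n$ largest eigenvalues belong to $n$ consecutive momenta. Let $P(n)$ be their product, and put $\omega=e^{2\pi i/\ell}$. The exterior power of the circulant then gives

$$P(|A|)\;\ell^{-|A|}\prod_{l\ne l'\in A}|\omega^l-\omega^{l'}|\;\le\;\hat Y_A^{\rm cyc}\;\le\;P(|A|).\tag{A.4}$$

The extra factor on the left is the squared overlap of $|A\rangle$ with the Fermi sea, which is a Vandermonde determinant. Since $\prod_{l'\ne l}|\omega^l-\omega^{l'}|=\ell$, its expected logarithm for Bernoulli $A\subset\mathbb Z_\ell$ is $-\sigma(1-\sigma)\ell\log\ell$.

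Because $\ell$ is odd, $|\log g|\le Ck\log\ell$ at every momentum. For a Bernoulli subset of either $[0,\ell)$ or $[0,\ell-k)$, we have $\mathbf E\big||A|-\sigma\ell\big|=O(\sqrt\ell)$. Comparing a monotone sum with its integral,

$$\mathbf E\log P(|A|)=\frac{\ell}{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\log g\,d\theta+O(\ell\log\ell).$$

Apply the upper bound in (A.4) to a Bernoulli subset of $[0,\ell-k)$. Apply the lower bound to a Bernoulli subset of $\mathbb Z_\ell$, and then remove the last $k$ sites. By Fischer's inequality, this removal lowers the logarithm by at most $k^2\log4$. Together with (A.2), these two bounds give

$$\hat\phi(v)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\log g\,d\theta+O(\log2k).$$

Restoring the normalization adds $2\sigma\sum_j\log^+v_j$ to both sides. Replacing $v$ by $v\sqrt x$ and integrating over $x$ proves part (c). ∎

## References

1. I. Messamah, *A Universal Behavior of Half BPS Probes in the Superstar Ensemble*, arXiv:1208.0490.
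2. S. Corley, A. Jevicki and S. Ramgoolam, *Exact correlators of giant gravitons from dual N=4 SYM theory*, hep-th/0111222.
3. D. Berenstein, *A toy model for the AdS/CFT correspondence*, hep-th/0403110.
4. H. Lin, O. Lunin and J. Maldacena, *Bubbling AdS space and 1/2 BPS geometries*, hep-th/0409174.
5. V. Balasubramanian, J. de Boer, V. Jejjala and J. Simón, *The Library of Babel: On the origin of gravitational thermodynamics*, hep-th/0508023.
6. R. C. Myers and O. Tafjord, *Superstars and giant gravitons*, hep-th/0109127.
7. V. Balasubramanian, D. Berenstein, A. Lewkowycz, A. Miller, O. Parrikar and C. Rabideau, *Emergent classical spacetime from microstates of an incipient black hole*, arXiv:1810.13440.
8. A. Holguin, *1/2 BPS Structure Constants and Random Matrices*, arXiv:2305.06390.
9. P. Anempodistov, A. Holguin, V. Kazakov and H. Murali, *(Un)solvable Matrix Models for BPS Correlators*, arXiv:2508.20094.
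10. S. Belinschi, A. Guionnet and J. Huang, *Large Deviation Principles via Spherical Integrals*, arXiv:2004.07117.
11. J. Dousse and V. Féray, *Asymptotics for skew standard Young tableaux via bounds for characters*, arXiv:1710.05652.
12. J. Husson and J. Ko, *Spherical Integrals of Sublinear Rank*, arXiv:2208.03642.
13. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
14. N. Bonneux, Z. Hamaker, J. Stembridge and M. Stevens, *Wronskian Appell Polynomials and Symmetric Functions*, arXiv:1812.01864.
15. S. Kumar, *Proof of the Parthasarathy–Ranga Rao–Varadarajan conjecture*, Invent. Math. 93 (1988) 117; O. Mathieu, *Construction d'un groupe de Kac–Moody et applications*, Compositio Math. 69 (1989) 37.
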